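\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{statement}[1]
 {\par\medskip\noindent\textbf{#1}\\\itshape}{\par\medskip}
\newenvironment{pf}{\noindent Proof\\}{\hfill$\square$\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent\textit{Remark #1.}}

\title{The second cohomology of $sl(1|2)$ with coefficients
in its enveloping algebra: A direct proof of its vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Scheunert and Zhang that
$H^2(L,U(L))=\{0\}$ for $L=sl(1|2)$, and hence that the enveloping algebra
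$U(L)$ is rigid. The extension defined by a cocycle is split by lifting
$sl(2)$ and making one explicit correction to two odd generators. The only
representation theory needed is that of $sl(2)$. The proof applies, over any
field of characteristic zero, to every locally finite module whose natural
$\ZZ$--gradation has no components of degree $\pm3$. The same correction
determines $H^1(L,V)$ and $H^2(L,V)$ for all finite--dimensional simple
modules $V$.
\end{abstract}

\section{Introduction}

For a semi--simple Lie algebra, the first and second cohomology groups with
finite--dimensional coefficients vanish \cite{ChE,Ja}. One consequence is
that the enveloping algebra is rigid, i.e., that all its formal deformations
are trivial \cite{Ge,Kas}. Cohomology is defined in the same way for Lie
superalgebras \cite{Le,Mu}, but the vanishing theorem fails even for the simple
algebra $L=sl(1|2)$. The cohomology of this algebra with
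finite--dimensional simple coefficients was computed in all degrees by
Tanaka \cite{Ta}. In spite of this failure, Scheunert and Zhang \cite{SZ}
proved that
\begin{equation}\label{main}
 H^2(L,U(L))=\{0\},
\end{equation}
where $U(L)$ carries the adjoint action, and they deduced that $U(L)$ is
rigid. They later extended the result to $sl(m|1)$ \cite{SZ2}, and Su and
Zhang extended it to $sl(m|n)$ and $osp(2|2n)$ \cite{SuZ}.

The shortest proofs of Eq.~\eqref{main} known to us are those of
Refs.~\cite{SZ,SZ2}. Both pass to the composition factors of $U(L)$ by means
of the long exact sequence. A vanishing criterion involving Casimir
operators, the classification of the simple modules, and their central
characters then leave three candidates. For these, the cocycles are
calculated. In Ref.~\cite{SZ} this is done by decomposing the exterior square of
$L$ and restricting to $osp(1|2)$, and in Ref.~\cite{SZ2} by listing the
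invariant cochains in an explicit realization. The more general work
\cite{SuZ} rests on a detailed study of Kac modules.

The proof given here needs none of these steps. In an Abelian extension of
$L$, the obstruction to a splitting is a quadratic form $q$ in two variables
$s,t$. It can be removed whenever a certain cubic form, obtained from $q$ by
applying one odd operator, is divisible by $st$. The coefficients of $s^3$ and
$t^3$ in the cubic form have degrees $3$ and $-3$, and these degrees do not
occur in $U(L)$.

Two ideas are taken from Ref.~\cite{SZ}. The first is to use the bound on the
degrees in $U(L)$, which serves there to restrict the composition factors.
The second is to use a subalgebra $osp(1|2)$; our variables $s,t$ parametrize
a family of such subalgebras. No result of that paper is assumed. Among related
methods, we mention the Serre presentations of Lie superalgebras \cite{Zh},
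of which Lemma~3.1.b is an elementary variant, and the reduction of
$osp(1|2)$--cocycles by means of an odd root vector \cite{ABD}. The quadratic
relations \eqref{quad} below also enter a recent calculation of the cohomology
of $osp(2|2)\simeq L$ with coefficients in differential operators \cite{BM}.

The paper is arranged as follows. Sec.~II fixes the notation and records one
identity. Eq.~\eqref{main} and the rigidity of $U(L)$ are proved in Sec.~III.
In Sec.~IV we recover the results of Ref.~\cite{SZ} on simple coefficient
modules, although they are no longer needed for Eq.~\eqref{main}. Some comments
follow in Sec.~V, and an appendix treats $H^1(L,U(L))$.

Finally, a word on conventions. The base field $\KK$ has characteristic zero,
modules are $\ZZ_2$--graded, $|x|$ is the parity of $x$, and $\la\ ,\ \ra$ is
the super bracket. Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, we use
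the classical facts about a finite--dimensional $sl(2)$--module $M$
(Ref.~\cite{Ja}, Chap.~III): $M$ is semi--simple (Weyl), we have
$H^1(sl(2),M)=H^2(sl(2),M)=\{0\}$ (Whitehead), and a highest weight vector of
weight $n$ in $M$ generates the simple module of dimension $n+1$.

\section{The Lie superalgebra $sl(1|2)$: Definitions and a basic identity}

From now on $L=sl(1|2)$. In terms of the $3\times3$ matrix units, set
\[
 e=E_{23},\quad h=E_{22}-E_{33},\quad f=E_{32},\qquad
 v=E_{21},\quad w=E_{13}.
\]
The first three elements are even and span $sl(2)$, the last two are odd, and
\begin{equation}\label{lin}
\begin{gathered}
 \la h,e\ra=2e,\qquad \la h,f\ra=-2f,\qquad \la e,f\ra=h,\\
 \la h,v\ra=v,\qquad \la h,w\ra=w,\qquad \la e,v\ra=\la e,w\ra=0.
\end{gathered}
\end{equation}
We complete them to a basis of $L$ by
\begin{equation}\label{rest}
 v'=\la f,v\ra,\qquad w'=\la f,w\ra,\qquad z=\la v,w'\ra-\la w,v'\ra .
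\end{equation}
Thus $v'=E_{31}$, $w'=-E_{12}$, and $z=-(2E_{11}+E_{22}+E_{33})$. The
eigenspaces of $\ad z$ are $L_{-1}$, $L_0$, $L_1$, with bases $(w,w')$,
$(e,h,f,z)$, $(v,v')$, respectively.

Let $s,t$ be commuting even indeterminates, and put
\[
 u=sv+tw,\qquad u'=sv'+tw'.
\]
The relations $\la v,v\ra=\la w,w\ra=0$ and $\la v,w\ra=e$ combine into
\begin{equation}\label{quad}
 \la u,u\ra=2st\,e.
\end{equation}
Since $\la f,u'\ra=0$, applying $\ad f$ once and twice gives
\begin{equation}\label{low}
 \la u,u'\ra=-st\,h,\qquad \la u',u'\ra=-2st\,f.
\end{equation}

\begin{statement}{Lemma 2.1}
Let $V$ be an $L$--module, and let $x\in V[s,t]$ satisfy $u\cdot x=0$ and
$h\cdot x=nx$. Then $x'=u'\cdot x$ satisfies
\[
 e\cdot x'=0,\qquad h\cdot x'=(n-1)x',\qquad u\cdot x'=-n\,st\,x.
\]
\end{statement}
\begin{pf}
We have $st\,e\cdot x=u\cdot(u\cdot x)=0$. Hence $e\cdot x=0$, and
$e\cdot x'=\la e,u'\ra\cdot x=u\cdot x=0$. The other two equations follow from
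$\la h,u'\ra=-u'$ and $\la u,u'\ra=-st\,h$.
\end{pf}

Next we recall the standard description of cohomology (see Ref.~\cite{Mu},
Chap.~16). The $n$--cochains are the super--skew--symmetric $n$--linear maps
$g:L^n\to V$, and they form an $L$--module. Write $g_A=g(A,\ldots)$, with
$g_A=0$ if $n=0$. The coboundary operator $\delta$ is defined inductively by
Cartan's formula
\begin{equation}\label{cartan}
 (\delta g)_A=(-1)^{|g||A|}A\cdot g-\delta(g_A),
\end{equation}
and it commutes with the action of $L$. An even 2--cocycle $g$ defines an
extension of Lie superalgebras
\begin{equation}\label{ext}
 \{0\}\longrightarrow V\longrightarrow E\longrightarrow L\longrightarrow\{0\}
\end{equation}
with an even linear section $\sigma:L\to E$ such that
\begin{equation}\label{sec}
 g(A,B)=\la\sigma A,\sigma B\ra-\sigma\la A,B\ra .
\end{equation}
Here $V$ is an Abelian ideal, on which an element of $E$ acts through its image
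in $L$. Replacing $\sigma$ by $\sigma+b$ replaces $g$ by $g+\delta b$. Hence $g$
is a coboundary if and only if the extension splits.

Suppose that $z$ is diagonalizable on $V$, and hence on the spaces of cochains
and cocycles. If $g$ is a cocycle with $z\cdot g=rg$, then Eq.~\eqref{cartan}
gives $rg=\delta(g_z)$. Thus every cocycle is cohomologous to one which is
annihilated by $z$.

We call $V$ \emph{$z$--graded} if $V=\bigoplus_{r\in\ZZ}V_r$, where $z$ acts on
$V_r$ by the scalar $r$ and $V_r$ has the parity of $r$. For such a module,
the preceding remark says that \emph{every cohomology class contains a cocycle
of degree zero}. Such a cocycle is even. If it is a 2--cocycle, the extension
\eqref{ext} is $\ZZ$--graded by $E_r=\sigma(L_r)\oplus V_r$.

\section{Splitting of Abelian extensions}

Let $V$ be a finite--dimensional $z$--graded module, and let $E$ be the
extension defined by a 2--cocycle of degree zero. By a \emph{frame} we mean a
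choice of preimages of $e,h,f$ in $E_0$, of $v$ in $E_1$, and of $w$ in
$E_{-1}$, which satisfy Eqs.~\eqref{lin}. We denote the preimages by the same
letters, and define $v',w',z,u,u'$ from them by the formulae of Sec.~II. The
\emph{defect} of the frame is the quadratic form
\[
 q=\la u,u\ra-2st\,e\ \in V[s,t].
\]
Eqs.~\eqref{lin} and the Jacobi identity $\la u,\la u,u\ra\ra=0$ show that
\begin{equation}\label{closed}
 h\cdot q=2q,\qquad u\cdot q=0.
\end{equation}

\begin{statement}{Lemma 3.1}
a) Frames exist.\\
b) A frame whose defect is zero extends to a splitting homomorphism $L\to E$.
\end{statement}
\begin{pf}
a) By Whitehead's lemma, $sl(2)$ lifts to a subalgebra of $E_0$. By Weyl's
theorem, the surjections of $sl(2)$--modules $E_{\pm1}\to L_{\pm1}$ split, which
provides $v$ and $w$.

b) The eight elements $e,h,f,z,v,v',w,w'$ of $E$ project onto a basis of $L$,
so it is enough to show that they span a subalgebra. The pairs $(v,v')$ and
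$(w,w')$ span $sl(2)$--doublets. Eq.~\eqref{quad} holds in $E$ by assumption,
and hence so do Eqs.~\eqref{low}. Together with the definition of $z$, they
express the brackets of the four odd elements in terms of $e,h,f,z$. In
particular,
\begin{equation}\label{z}
 z=h+2\la v,w'\ra=-h-2\la w,v'\ra .
\end{equation}
Since $(\ad v)^2=(\ad w)^2=0$, this gives $\la z,v\ra=v$ and $\la z,w\ra=-w$.
Finally, Eq.~\eqref{rest} gives $\la e,z\ra=\la v,w\ra-\la w,v\ra=0$ and
$\la f,z\ra=\la v',w'\ra-\la w',v'\ra=0$. Thus $z$ commutes with $sl(2)$, and
$\la z,v'\ra=v'$, $\la z,w'\ra=-w'$.
\end{pf}

\begin{statement}{Lemma 3.2}
There is a frame whose defect $\tilde q$ satisfies
\begin{equation}\label{key}
 2st\,\tilde q=-u\cdot(s^3p_++t^3p_-)\qquad
 \text{for some }\ p_\pm\in V_{\pm3}.
\end{equation}
\end{statement}
\begin{pf}
Take any frame, with defect $q$. In $u$, $u'$, $q$, and hence in the cubic form
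$u'\cdot q$, the coefficient of $s^it^j$ has degree $i-j$. We may therefore
write
\[
 u'\cdot q=s^3p_++4st\,y+t^3p_-,\qquad y=sy_++ty_-,
\]
with $p_\pm\in V_{\pm3}$ and $y_\pm\in V_{\pm1}$. By Eq.~\eqref{closed},
Lemma~2.1 applies to $q$ with $n=2$. It gives $e\cdot y_\pm=0$,
$h\cdot y_\pm=y_\pm$, and
\[
 u\cdot(s^3p_++t^3p_-)+4st\,u\cdot y=-2st\,q.
\]
Hence $(e,h,f,v+y_+,w+y_-)$ is a frame, and its defect
$\tilde q=q+2u\cdot y$ satisfies Eq.~\eqref{key}.
\end{pf}

\begin{statement}{Theorem 3.1}
Let $V$ be a $z$--graded $L$--module which is the union of its
finite--dimensional submodules. If $V_3=V_{-3}=\{0\}$, then $H^2(L,V)=\{0\}$.
In particular,
\[
 H^2(L,U(L))=\{0\}.
\]
\end{statement}
\begin{pf}
A cocycle takes its values in a finite--dimensional submodule. We may thus
assume that $V$ is finite--dimensional and, by Sec.~II, that the cocycle has
degree zero. The frame of Lemma~3.2 then has zero defect, and the extension
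splits by Lemma~3.1.b.

The module $U(L)$ is $z$--graded, and its canonical filtration consists of
finite--dimensional submodules. A PBW monomial contains each of $v,v',w,w'$ at
most once, so its degree lies between $-2$ and $2$.
\end{pf}

This proves Eq.~\eqref{main}. Rigidity follows by the usual argument (compare
Ref.~\cite{Kas}, Chap.~XVIII), which we include for completeness. A formal
deformation of $U(L)$ is an even, associative, unital
$\KK[[\tau]]$--bilinear product $*$ on $U(L)[[\tau]]$ which reduces to the given
product modulo $\tau$. It is trivial if it is isomorphic to the undeformed
product by an even $\KK[[\tau]]$--linear map which is the identity modulo $\tau$.

\begin{statement}{Corollary 3.1}
Every formal deformation of the superalgebra $U(L)$ is trivial.
\end{statement}
\begin{pf}
Let $\varphi:L\to U(L)[[\tau]]$ be an even linear map which is the inclusion
modulo $\tau$, and suppose that, for some $k\ge1$ and some $g:L^2\to U(L)$,
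\[
 \la\varphi A,\varphi B\ra_*-\varphi\la A,B\ra\equiv\tau^kg(A,B)
 \pmod{\tau^{k+1}}.
\]
For $k=1$ the inclusion itself is such a map. By the Jacobi identity $g$ is an
even 2--cocycle, so $g=\delta b$ with $b$ even. Then $\varphi-\tau^kb$ preserves
brackets modulo $\tau^{k+1}$. In the limit we obtain a map which preserves
brackets. It extends to an algebra homomorphism from the undeformed algebra
$U(L)[[\tau]]$ to the deformed one. This homomorphism is the identity modulo
$\tau$, and hence is bijective.
\end{pf}

\section{Cohomology with simple coefficients}

Call a vector of an $L$--module $V$ \emph{singular} if it is annihilated by $v$
and $w$ (and hence by $e$). Let $S(k,\ell)$ be the space of singular vectors on
which $z$ and $h$ act by $k$ and $\ell$, respectively.

\begin{statement}{Proposition 4.1}
If $V$ is finite--dimensional and $z$--graded, then
\[
 \dim H^n(L,V)\le\dim S(n,n)+\dim S(-n,n)\qquad\text{for }n=1,2.
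\]
\end{statement}
\begin{pf}
Let $n=2$. The right hand side of Eq.~\eqref{key} has no term in $s^2t^2$, so
the frame of Lemma~3.2 satisfies $\la v,w\ra=e$. Extend this frame to a linear
section of degree zero. By Eq.~\eqref{sec}, the resulting cocycle vanishes on
$(v,w)$ and on the seven pairs which occur in Eqs.~\eqref{lin}. Thus the space
$N$ of all cocycles of degree zero with this property maps onto $H^2(L,V)$.

For $g\in N$, the section $\sigma$ provides a frame with defect
$s^2g(v,v)+t^2g(w,w)$. Comparing coefficients in Eq.~\eqref{closed}, we find
that $g(v,v)\in S(2,2)$ and $g(w,w)\in S(-2,2)$. These two vectors depend
linearly on $g$, and if both vanish, $g$ is a coboundary by Lemma~3.1.b. The
inequality follows.

Now let $n=1$, and let $g$ be a cocycle of degree zero, so that
\[
 g(\la A,B\ra)=A\cdot g(B)-(-1)^{|A||B|}B\cdot g(A).
\]
By Whitehead's lemma for the module $V_0$, we may assume that $g$ vanishes on
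$sl(2)$. Then $h\cdot g(u)=g(u)$ and $u\cdot g(u)=0$. Write
\[
 u'\cdot g(u)=s^2p_++st\,y+t^2p_-,\qquad y\in V_0,\quad p_\pm\in V_{\pm2}.
\]
By Lemma~2.1, the vector $y$ is annihilated by $e$ and $h$, and hence by
$sl(2)$. So $\tilde g=g+\delta y$ still vanishes on $sl(2)$, and the same lemma
gives
\[
 st\,\tilde g(u)=-u\cdot(s^2p_++t^2p_-).
\]
Therefore $\tilde g(v)=-w\cdot p_+$ is annihilated by $w$. It is also
annihilated by $v$, because $\la v,v\ra=0$. Thus $\tilde g(v)\in S(1,1)$, and
likewise $\tilde g(w)\in S(-1,1)$. These two values determine $\tilde g$, since
$sl(2)$, $v$, and $w$ generate $L$. This proves the inequality.
\end{pf}

For the rest of this section, let $\KK$ be algebraically closed and let $V$ be
finite--dimensional and simple. Let $\ell$ be the largest eigenvalue of $h$ on
$V$. In its eigenspace choose a homogeneous vector $m\neq0$ with $z\cdot m=km$.
Then $m$ is singular, and by the PBW theorem $V$ is spanned by the monomials in
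$f,v',w'$ applied to $m$. Hence this eigenspace is $\KK m$, and $z$ is
diagonalizable with eigenvalues in $k+\ZZ$. A non--zero singular vector in a
lower eigenspace of $h$ would generate a proper submodule, so all singular
vectors lie in $\KK m$. We call $(k,\ell)$ the highest weight of $V$. (It is
written $(k/2,\ell/2)$ in Ref.~\cite{SZ}.)

\begin{statement}{Theorem 4.1}
Let $n\in\{1,2\}$. Then $H^n(L,V)$ is one--dimensional if the highest weight of
$V$ is $(n,n)$ or $(-n,n)$, and it is zero otherwise.
\end{statement}
\begin{pf}
If $k\notin\ZZ$, no non--zero cochain is annihilated by $z$, and the cohomology
vanishes by Sec.~II. Let $k\in\ZZ$. Reversing the parity of $V$ does not change
the dimensions of the cohomology groups, so we may assume that $V$ is
$z$--graded. By Prop.~4.1, it only remains to find a non--zero class when
$(k,\ell)=(\pm n,n)$. We take $k=n$. For $k=-n$, interchange $v$ and $w$ and
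reverse all degrees.

By Eq.~\eqref{z} we have $v\cdot(w'\cdot m)=\frac12(z-h)\cdot m=0$. Moreover,
$w\cdot(w'\cdot m)=-w'\cdot(w\cdot m)=0$. Thus $w'\cdot m$ is singular and has
$h$--eigenvalue $n-1$, so it is zero. Consequently $L_{-1}\cdot m=\{0\}$, and the
PBW theorem gives
\begin{equation}\label{bottom}
 V_r=\{0\}\qquad\text{for }r<n.
\end{equation}
The $L_0$--module generated by $m$ is isomorphic to the $n$th symmetric power of
$L_1$. Hence there is a non--zero $L_0$--invariant $n$--cochain $g$ which vanishes
as soon as one argument lies in $L_{-1}\oplus L_0$. Both $g$ and $\delta g$ are
$L_0$--invariant and have degree zero.

Evaluate $\delta g$ on $n+1$ homogeneous arguments. If one of them lies in
$L_0$, the value is zero by Eq.~\eqref{cartan}. If one lies in $L_{-1}$, it is
zero by Eq.~\eqref{bottom}. On arguments from $L_1$, the map $\delta g$ is an
$sl(2)$--homomorphism from the $(n+1)$th symmetric power of $L_1$ to $V$. This is
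zero because $n+1$ is not an eigenvalue of $h$ on $V$. So $g$ is a cocycle. It is
not a coboundary, since Eq.~\eqref{bottom} forces every $(n-1)$--cochain of
degree zero to vanish.
\end{pf}

\rem{4.1} Up to normalization, the cocycles $g$ are those obtained in
Ref.~\cite{SZ} as powers of a 1--cocycle, and the last sentence of the proof is
the argument used there.

\section{Discussion}

The proof of Eq.~\eqref{main} uses only that $U(L)$ is locally finite and
$z$--graded, with no components of degree $\pm3$. Neither of the two degree
conditions in Theorem~3.1 can be omitted. Indeed, the simple module of highest
weight $(2,2)$ has $V_{-3}=\{0\}$ by Eq.~\eqref{bottom}, while its second
cohomology is non--zero, and the weight $(-2,2)$ behaves symmetrically.

The role of the product $st$ can be explained as follows. If $s$ and $t$ are
given non--zero values, then $e,h,f,u,u'$ span a copy of $osp(1|2)$. Over this
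subalgebra the extension is always split by the correction
$u\mapsto u+(4st)^{-1}u'\cdot q$. These splittings fit together if the correction
is linear in $s$ and $t$, and this is what the degree condition guarantees.

The argument depends on the fact that $L_1$ and $L_{-1}$ are $sl(2)$--doublets.
We make no claim about the algebras of higher rank treated in
Refs.~\cite{SZ2,SuZ}, or about the higher cohomology groups calculated in
Ref.~\cite{Ta}.

\section*{Appendix: The first cohomology with coefficients in $U(L)$}

Lemma~3.1 also gives the result $H^1(L,U(L))\neq\{0\}$ of Ref.~\cite{SZ}. As in
Cor.~3.3 of Ref.~\cite{SuZ}, we start from the product $vv'\in U(L)_2$. It is
annihilated by $e$, $h$, and $v$ under the adjoint action. Therefore
\[
 m=w\cdot(vv')=ev'+\tfrac12\,v(z+h)
\]
lies in $S(1,1)$. Let $V$ be a finite--dimensional submodule of $U(L)$ containing
$m$. In the trivial extension $L\oplus V$, the elements $e,h,f,v+m,w$ form a
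frame with zero defect. By Lemma~3.1.b they define a splitting
$A\mapsto A+g(A)$, where $g$ is a 1--cocycle. Eq.~\eqref{z} gives
\[
 g(z)=2\,w'\cdot m=\tfrac12(z^2-h^2)-2(ef+wv'+vw').
\]
By the PBW theorem this is a non--zero element of $U(L)_0$. Hence it is not of
the form $z\cdot x$ with $x\in U(L)$, and $g$ is not a coboundary.

\end{document}
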